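\documentclass[oneside]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\supp}{supp}
\newcommand{\var}{\mathsf{var}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Rbar}{\overline{\RR}}
\newcommand{\Qh}{\widehat{Q}}
\newcommand{\Npi}{\mathbf{N}_\pi}
\newcommand{\hyper}{\mathfrak{h}^2}
\newcommand{\Indr}{\mathrm{Ind}^{\mathrm{r}}}
\newcommand{\Sfpc}{\mathcal{S}_{\mathrm{fpc}}}

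\title[Continuous Stability and Measured Laminations]{Continuous Stability Conditions and Measured Laminations via a Rank Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Igusa and Rock matched measured laminations of the hyperbolic plane with those stability conditions on a continuous quiver of type $\mathbb{A}$ that satisfy their four point condition.
We give a short proof that treats all orientations at once and uses no tilting.
A rank formula identifies \emph{all} stability conditions with the finite measures on geodesics whose support is noncrossing.
The four point condition then says that the support is maximal.
Two conditions in the original definitions need a correction at real sinks, and we show that the theorem fails if either is left as printed.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\subsection*{History}
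Igusa and Todorov related continuous cluster categories to laminations of the hyperbolic plane $\hyper$ \cite{IT15}.
With Rock, they then developed continuous quivers of type $\mathbb{A}$ of arbitrary orientation \cite{IRT}.
Igusa and Rock carried King's stability conditions \cite{K94} over to these quivers and obtained the correspondence with measured laminations \cite{IR}.
Their proof, the only one we know of, has three stages.
A case analysis shows that the four point condition makes the semistable modules maximally compatible.
A second case analysis produces the measure for the straight orientation.
Continuous tilting then transports the result to the other orientations.

Several of our ingredients have precedents.
Placing points on the upper or lower half of a circle according to the orientation is the device behind the geometric models in \cite{Re06,BGMS,R22}.
Le Gall and Paulin showed that a continuous excursion with distinct local minima codes a maximal lamination \cite[Proposition 2.1]{LGP08}.
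Measuring horizontal segments by their height is already the idea in \cite{IR}.
For a single function of bounded variation it is also Juillet's excursion coupling, which he characterizes by conditions on arches that include noncrossing \cite{J19}.
Recovering a family of intervals from the number that contain each given interval is the rank invariant of persistence theory; see \cite{KM21}.
Finally, Theorem~\ref{thm:perp} is an analogue of the description of semistable categories as perpendicular categories in \cite{BST19,Y18}.
We use none of these results in our proofs.

\subsection*{Contributions and Organization}
Throughout, $Q$ is a continuous quiver of type $\mathbb{A}$ with finitely many sinks and sources.
Section~\ref{sec:finite} motivates the rank formula.
In Section~\ref{sec:stability} we construct a bijection $\phi$ from the set $\Indr(Q)$ of indecomposable representable modules to the geodesics of $\hyper$.
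We also define the set $\mathcal{S}(Q)$ of stability conditions and the subset $\Sfpc(Q)$ given by the four point condition.

In Section~\ref{sec:laminations} we attach a pair of step functions to each geodesic.
Integrating these against a finite measure $\mu$ gives a stability condition $\sigma_\mu$.
The main simplification is to invert this map before imposing any maximality.

\begin{introthm}[Theorems~\ref{thm:bijection} and~\ref{thm:perp}]\label{thm:A}
The map $\mu\mapsto\sigma_\mu$ is a bijection from finite Borel measures on geodesics with noncrossing support to $\mathcal{S}(Q)$.
A module $M\in\Indr(Q)$ is $\sigma_\mu$-semistable if and only if $\phi(M)$ crosses no geodesic in the support of $\mu$.
\end{introthm}

One lemma about arcs of a circle now gives the main theorem of Igusa and Rock \cite[Theorem 3 and Corollary 4.13]{IR}.

\begin{introthm}[Corollary~\ref{cor:main}]\label{thm:B}
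Let $\mathcal{L}$ be the set of measured laminations of $\hyper$.
\begin{itemize}
\item The map $\phi$ is a bijection from $\Indr(Q)$ to the geodesics of $\hyper$.
\item The map $\Phi:T\mapsto\phi(T)$ is a bijection from maximally $\Npi$-compatible sets to laminations.
\item There is a bijection $\Psi:\Sfpc(Q)\to\mathcal{L}$ for which the lamination underlying $\Psi(\sigma)$ is $\Phi$ of the set of $\sigma$-semistable indecomposables.
\end{itemize}
\end{introthm}

The only outside inputs are the interval decomposition of modules and textbook measure theory.

When $Q$ has no sink in $\RR$, our definitions are equivalent to those of \cite{IR}.
At a real sink, two conditions printed there use the wrong one-sided values, and we correct them.
Section~\ref{sec:comparison} gives the translation and shows that Theorem~\ref{thm:B} is false if either correction is omitted.

\section{The Finite Case}\label{sec:finite}

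This section is motivation only.
Given a dimension vector $\mathbf{d}$ on a quiver of type $\mathbb{A}_n$, stack $d_i$ unit squares over the vertex $i$.
Align the tops of neighboring stacks when the arrow between them points left, and the bottoms when it points right.
The connected horizontal rows are the summands of the generic representation; see \cite{Ab84} and \cite[Section 1.2]{IR}.
If the $i$th stack runs from height $R(i)$ to height $B(i)$, the number of summands whose support contains $[i,j]$ is
\[
\Big(\min_{[i,j]}B-\max_{[i,j]}R\Big)^+,\qquad\text{where }t^+=\max(t,0).
\]
These numbers determine the summands.
For $1\leftarrow2\to3$ and $\mathbf{d}=(2,3,2)$ we have $R=(-2,-3,-3)$ and $B=(0,0,-1)$, and the supports are $[1,2]$, $[1,3]$ and $[2,3]$.
We will prove the same formula with a measure in place of multiplicities.

\section{Continuous Stability Conditions}\label{sec:stability}

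\subsection{Continuous quivers and geodesics}
A \textbf{continuous quiver $Q$ of type $\mathbb{A}$} is given by points $-\infty=s_0<\dots<s_n=+\infty$ of $\Rbar$ that are alternately \textbf{sinks} and \textbf{sources}.
If $s_i$ is a sink, the order $\preceq$ on $[s_i,s_{i+1}]$ is the usual one and the points of $(s_i,s_{i+1})$ are \textbf{red}.
Otherwise $\preceq$ is the opposite order and these points are \textbf{blue}.
There are no other relations.

\begin{definition}
Form a compact interval $X$ from $\Rbar$ by replacing each real sink $s$ with an interval $[s_-,s_+]$, and write $x\mapsto\bar x$ for the collapse $X\to\Rbar$.
Color $s_-$ blue and $s_+$ red.
Color $-\infty$ red if it is a sink, and $+\infty$ blue if it is a sink.
The sources and the \textbf{gaps} $(s_-,s_+)$ have no color.
The set of colored points is the \textbf{modified quiver} $\Qh$.
\end{definition}

List the red points in increasing order and then the blue points in decreasing order.
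This is a finite concatenation of intervals, each containing its first endpoint but not its last.
It is therefore order isomorphic to $[0,2\pi)$.
Fix such an isomorphism and use it to identify $\Qh$ with the circle $\partial\hyper$.
Inequalities and intervals between points of $\Qh$ will always refer to $X$.

For $c<d$ in $\Qh$, let $cd$ be the geodesic with these endpoints.
Its \textbf{lower side} is the open counterclockwise arc from $c$ to $d$, and its \textbf{upper side} is the other open arc.
By construction, $x\in\Qh$ is on the lower side if and only if
\begin{equation}\label{eq:side}
(x<c,\ c\text{ blue})\quad\text{or}\quad(c<x<d,\ x\text{ red})\quad\text{or}\quad(d<x,\ d\text{ blue}).
\end{equation}
Exchanging the colors in \eqref{eq:side} describes the upper side.
A geodesic \textbf{crosses} $cd$ if it has an endpoint on each side.

\subsection{Representable modules}
A \textbf{module} $V$ consists of finite-dimensional $\Bbbk$-vector spaces $V(x)$, for $x\in\RR$, and functorial maps $V(x)\to V(y)$ for $y\preceq x$.
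For a nonempty interval $I\subseteq\RR$, the module $M_I$ is $\Bbbk$ on $I$, with identity maps, and zero elsewhere.
The $M_I$ are indecomposable and pairwise nonisomorphic, and every module is a direct sum of them \cite[Theorems 1 and 2]{IRT}.
For $z\in\RR$, the module $P_z=M_{\{y\,\mid\, y\preceq z\}}$ satisfies $\Hom(P_z,V)=V(z)$, so it is projective.
We put $P_{\pm\infty}=0$.

\begin{definition}
A module is \textbf{representable} if it is the cokernel of a monomorphism between finite sums of modules $P_z$.
Let $\Indr(Q)$ be the set of isomorphism classes of indecomposable representable modules.
Two of these, $M$ and $N$, are \textbf{$\Npi$-compatible} if $\Ext^1(N,M)\oplus\Hom(M,N)$ and $\Ext^1(M,N)\oplus\Hom(N,M)$ each have dimension at most one.
\end{definition}

For $x\in\Qh$, let $H_x\subset\Rbar$ be $[-\infty,\bar x]$ if $x$ is red and $[-\infty,\bar x)$ if $x$ is blue.
For $a<b$ in $\Qh$, put $M_{ab}=M_{H_b\setminus H_a}$.

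\begin{proposition}\label{prop:modules}
The rule $\phi(M_{ab})=ab$ is a bijection from $\Indr(Q)$ to the set of geodesics.
Two modules are $\Npi$-compatible if and only if their geodesics do not cross.
\end{proposition}

\begin{proof}
\textbf{The bijection.}
Each $V=P_z$ vanishes near any infinite source.
Also, for each $x\in\RR$, the map $V(x)\to V(y)$ is bijective for all $y\preceq x$ close enough to $x$.
Both properties pass to finite sums and cokernels.
So, if $M_I$ is representable, no source is an endpoint of $I$, and an endpoint other than a sink lies in $I$ exactly when it is a blue left endpoint or a red right endpoint.
Hence $M_I=M_{ab}$ for a unique $ab$.

Conversely, given $cd$, list $z_0=\bar c$, then the sinks and sources in $H_d\setminus H_c$ in increasing order, and then $z_m=\bar d$.
Give the sign $+1$ to the sources, to $z_0$ if $c$ is blue, and to $z_m$ if $d$ is red.
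Give the other terms the sign $-1$.
The signs alternate, and each negative term is $\preceq$ its neighbors.
Mapping each negative $P_{z_i}$ to its neighbors $P_{z_{i\pm1}}$ by $\pm$ the inclusion gives
\[
0\to\bigoplus_{z_i\text{ negative}}P_{z_i}\to\bigoplus_{z_i\text{ positive}}P_{z_i}\to M_{cd}\to0.
\]
This is exact at every point, the dimensions being $(1,2,1)$ at sinks in the support, $(0,1,1)$ on the rest of the support, and $(1,1,0)$ or $(0,0,0)$ elsewhere.
Thus $M_{cd}$ is representable.

\textbf{Compatibility.}
Let $A_{cd}$ be the lower side of $cd$ together with $c$.
By \eqref{eq:side}, $x\in A_{cd}$ exactly when the last $z_i$ in $H_x$ is negative, or there is none and $c$ is blue.
So the sum of the signs of the $z_i$ in $H_x$ is a constant minus $1_{A_{cd}}(x)$.
Applying $\Hom(-,M_{ab})$ to the resolution gives
\[
\dim\Hom(M_{cd},M_{ab})-\dim\Ext^1(M_{cd},M_{ab})=1_{A_{cd}}(a)-1_{A_{cd}}(b).
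\]
The $z_i$ in $H_b\setminus H_a$ are consecutive, so these two spaces are the kernel and cokernel of a bidiagonal matrix with entries $\pm1$ on both diagonals.
Such a matrix has maximal rank, so one of the spaces is zero and the other has dimension at most one.

Therefore $\Ext^1(M_{cd},M_{ab})\oplus\Hom(M_{ab},M_{cd})$ has dimension greater than one exactly when $b\in A_{cd}$, $a\notin A_{cd}$, $c\in A_{ab}$ and $d\notin A_{ab}$.
This says that $a,c,b,d$ are distinct and in counterclockwise order.
Exchanging the modules gives the other way of crossing.
\end{proof}

From now on we identify $M_{ab}$ with $ab$.

\subsection{Stability conditions}

\begin{definition}\label{def:pair}
A \textbf{red-blue pair} consists of functions $R,B:X\to\RR$ of bounded variation with the following properties.
\begin{enumerate}
\item $R$ is upper semicontinuous, continuous at each point that is not red, and constant on each interval with no red point.
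\item $B$ is lower semicontinuous, continuous at each point that is not blue, and constant on each interval with no blue point.
\item $R\le B$, with equality at both ends of $X$.
\end{enumerate}
A \textbf{stability condition} is a red-blue pair up to adding one constant to both functions.
These form the set $\mathcal{S}(Q)$.
\end{definition}

\begin{definition}\label{def:semistable}
Let $(R,B)$ represent $\sigma$ and let $h\in\RR$.
A \textbf{contact} at height $h$ is a red point $x$ with $R(x)\ge h$ or a blue point $x$ with $B(x)\le h$.
We call $ab$ \textbf{semistable at height $h$} if $a$ and $b$ are contacts and $R\le h\le B$ on $(a,b)$.
It is \textbf{$\sigma$-semistable} if this holds for some $h$, and $T(\sigma)$ is the set of such $ab$.

The \textbf{four point condition} requires that, whenever $ab$ is semistable at height $h$, the interval $[a,b]$ contains at most three contacts at that height.
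It defines the subset $\Sfpc(Q)\subseteq\mathcal{S}(Q)$.
\end{definition}

\begin{lemma}\label{lem:heights}
Geodesics that are semistable at different heights do not cross.
Moreover, $\sigma\in\Sfpc(Q)$ if and only if no two geodesics in $T(\sigma)$ cross.
\end{lemma}

\begin{proof}
Suppose $ab$ and $cd$ cross and are semistable at heights $h$ and $k$.
We may assume $a<c$, and then $c<b$ by \eqref{eq:side}.
If $c$ is red, then $k\le R(c)\le h$ and $d$ is on the upper side of $ab$.
So either $d<b$ and $d$ is blue, giving $h\le B(d)\le k$, or $b<d$ and $b$ is red, giving $h\le R(b)\le k$.
Thus $h=k$.
The case of blue $c$ is the same with the colors exchanged and the inequalities on heights reversed.

Now $R\le h\le B$ on $(a,b)\cup(c,d)$, so the geodesic from $a$ to $\max(b,d)$ violates the four point condition.
Conversely, given four contacts that violate the condition, the six geodesics joining them are semistable, and two of these cross.
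\end{proof}

\section{Measured Laminations and Stability Conditions}\label{sec:laminations}

\subsection{Measured laminations}
Let $G$ be the space of geodesics, topologized by their endpoints on the circle.
It is second countable, and crossing is an open relation on it.
For $S\subseteq G$, let $S^\perp$ be the closed set of geodesics that cross no member of $S$.
We call $S$ \textbf{noncrossing} if $S\subseteq S^\perp$.
A \textbf{lamination} is a maximal noncrossing set, that is, a set with $S=S^\perp$.

\begin{definition}
Let $\mathcal{N}$ be the set of finite Borel measures on $G$ with noncrossing support.
A \textbf{measured lamination} is a lamination with a finite Borel measure that is positive on its nonempty open subsets \cite[Definition 4.1]{IR}.
Since laminations are closed, we identify the set $\mathcal{L}$ of these with the set of $\mu\in\mathcal{N}$ whose support is a lamination.
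\end{definition}

\begin{lemma}\label{lem:circle}
Let $S$ be closed and noncrossing.
If $S^\perp$ is noncrossing, then $S=S^\perp$.
\end{lemma}

\begin{proof}
Suppose $\gamma\in S^\perp\setminus S$ and let $A$ be a side of $\gamma$.
Each member of $S$ with both endpoints in the closure of $A$ bounds an open subarc of $A$.
Any two of these subarcs are nested or disjoint.
If they covered $A$, then each compact arc in $A$ would lie in finitely many of them, and so, being connected, in one.
Then $\gamma$ would be a limit of members of $S$, which is impossible as $S$ is closed.

So each side of $\gamma$ has an uncovered point.
Every member of $S$ bounds a subarc of one of the two sides, and this subarc contains neither point.
The geodesic joining the two points therefore lies in $S^\perp$.
It crosses $\gamma$, a contradiction.
\end{proof}

\begin{notation}\label{not:G}
For $x\le y$ in $X$, let $G_{xy}=\{cd\mid c<x\text{ and }y<d\}$ and $G_x=G_{xx}$.
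Thus $G_{xy}=G_x\cap G_y$.
\end{notation}

The identification $\Qh=\partial\hyper$ is a homeomorphism on each of finitely many intervals, so it respects Borel sets.
Hence the Borel subsets of $G_x$ are generated by the $G_{x'y'}$ with $x'\le x\le y'$, and this family is closed under finite intersections.
The $G_x$ cover $G$ as $x$ ranges over a countable dense set.
So \emph{a finite Borel measure on $G$ is determined by its values on the sets $G_{xy}$}.

\subsection{The rank formula}
Write $[\mathsf{P}]$ for $1$ if the statement $\mathsf{P}$ holds and for $0$ otherwise.
For a geodesic $\delta=cd$, define
\begin{equation}\label{eq:step}
\begin{aligned}
R_\delta(x)&=[c\text{ red},\ x\le c]+[d\text{ red},\ d\le x],\\
B_\delta(x)&=1-[c\text{ blue},\ x\le c]-[d\text{ blue},\ d\le x].
\end{aligned}
\end{equation}
These functions take values in $\{0,1\}$, have variation at most $2$, and satisfy $B_\delta-R_\delta=1_{(c,d)}$.
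They form a red-blue pair.
For $\mu\in\mathcal{N}$, put
\[
R_\mu=\int R_\delta\dd\mu(\delta),\qquad B_\mu=\int B_\delta\dd\mu(\delta).
\]
Each has variation at most $2\mu(G)$, and by Fatou's lemma and dominated convergence they again form a red-blue pair.
Let $\sigma_\mu$ be its class.
For the straight descending orientation this is the map of \cite[Definitions 4.6 and 4.9]{IR}.

\begin{lemma}[Rank formula]\label{lem:rank}
For $\mu\in\mathcal{N}$ and $x\le y$ in $X$,
\[
\mu(G_{xy})=\Big(\min_{[x,y]}B_\mu-\max_{[x,y]}R_\mu\Big)^+.
\]
\end{lemma}

\begin{proof}
The extrema exist by semicontinuity.
Let $S=\supp\mu$.
Given $p,q\in[x,y]$, put $z(e)=p$ for red $e$ and $z(e)=q$ for blue $e$.
By \eqref{eq:step},
\[
B_\mu(q)-R_\mu(p)=\int_S w\dd\mu,\qquad\text{where }w(cd)=1-[z(c)\le c]-[d\le z(d)].
\]
Note that $w=1$ on $G_{xy}$.
The formula follows by integrating the next two claims.

\textbf{Claim (1).} \emph{If $\mu(G_{xy})>0$, then $w\ge1_{G_{xy}}$ on $S$ for all $p,q$.}
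If $w(cd)=-1$, then $x\le z(c)\le c<d\le z(d)\le y$.
So $c$ and $d$ lie in $[x,y]$ and have different colors.
By \eqref{eq:side}, $cd$ crosses every member of $G_{xy}$.
Since $S$ meets $G_{xy}$, we have $cd\notin S$.

\textbf{Claim (2).} \emph{For some $p,q$ we have $w\le1_{G_{xy}}$ on $S$.}
Consider the right endpoints $b$ of those $ab\in S$ with $a<x$ and $b\le y$.
Let $p$ be the supremum of $x$ and the red ones, and $q$ the supremum of $x$ and the blue ones.
Suppose $cd\in S$ and $w(cd)=1$, so that $c<z(c)$ and $z(d)<d$.
If $c<x$, the choice of $z(d)$ forces $d>y$, so $cd\in G_{xy}$.

Otherwise there is $ab\in S$ with $a<x\le c<b\le z(c)$, where $b$ has the color of $c$.
If $d$ also has this color, then $d>z(d)=z(c)\ge b$.
So either $d>b$, or $d\in(a,b)$ has the other color.
In both cases $c$ and $d$ are on opposite sides of $ab$, by \eqref{eq:side}.
This is impossible since $S$ is noncrossing.
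\end{proof}

\subsection{The correspondence}
Let $(R,B)$ be a red-blue pair.
The set
\[
U_h=\{x\in X\mid R(x)<h<B(x)\}
\]
is open and omits both ends of $X$.
Discard the finitely many heights $h$ that are values of $R$ at points that are not red, or of $B$ at points that are not blue.
For any other $h$, let $e$ be an endpoint of a component $(a,b)$ of $U_h$.
Then $R(e)\ge h$ or $B(e)\le h$.
In the first case $e$ is red, since otherwise continuity would give $R(e)=h$.
In the second case $e$ is blue for the same reason.
So $ab$ is a geodesic, semistable at height $h$.

Let $C_h$ be the set of these geodesics.
For a Borel set $E\subseteq G$, put
\begin{equation}\label{eq:nu}
\nu(E)=\int_\RR|E\cap C_h|\dd h.
\end{equation}
The set $C_h\cap G_{xy}$ has one element if $\max_{[x,y]}R<h<\min_{[x,y]}B$, and none otherwise.
Thus the partial map sending $h$ to the element of $C_h\cap G_x$ is Borel, as one checks on the generators $G_{x'y'}$.
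Countably many $G_x$ cover $G$, so the integrand in \eqref{eq:nu} is measurable.
Hence $\nu$ is a measure.
It depends only on the class of $(R,B)$, and
\begin{equation}\label{eq:nurank}
\nu(G_{xy})=\Big(\min_{[x,y]}B-\max_{[x,y]}R\Big)^+.
\end{equation}

\begin{theorem}\label{thm:bijection}
The map $\mu\mapsto\sigma_\mu$ is a bijection $\mathcal{N}\to\mathcal{S}(Q)$, with inverse \eqref{eq:nu}.
\end{theorem}

\begin{proof}
\textbf{The measure $\nu$ lies in $\mathcal{N}$.}
For $x<y$, equation \eqref{eq:nurank} gives
\[
\nu(G_y\setminus G_x)\le\Big(B(y)-\min_{[x,y]}B\Big)+\Big(\max_{[x,y]}R-R(y)\Big)\le\var_B[x,y]+\var_R[x,y],
\]
where $\var$ denotes variation.
Sum this along $\min X=x_0<\dots<x_m$, noting that $G_{x_0}=\emptyset$.
It follows that every finite union of sets $G_x$, and hence $G$, has measure at most $\var_BX+\var_RX$.

Members of one $C_h$ come from disjoint intervals, so they do not cross, by \eqref{eq:side}.
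Members of different $C_h$ do not cross, by Lemma~\ref{lem:heights}.
So the closure of $\bigcup_hC_h$ is noncrossing, and it contains $\supp\nu$.

\textbf{Injectivity.}
If $(R,B)=(R_\mu,B_\mu)$, then $\nu$ and $\mu$ agree on every $G_{xy}$, by \eqref{eq:nurank} and Lemma~\ref{lem:rank}.
Hence $\nu=\mu$.

\textbf{Surjectivity.}
For any $(R,B)$ we have $B_\nu(x)-R_\nu(x)=\nu(G_x)=B(x)-R(x)$.
So the function $R-R_\nu=B-B_\nu$ is constant on each interval that lacks one of the two colors.
Cutting $X$ at the sources and at one point of each gap divides it into finitely many closed intervals of this kind.
The function is therefore constant, and $(R,B)$ represents $\sigma_\nu$.
\end{proof}

\begin{theorem}\label{thm:perp}
For every $\mu\in\mathcal{N}$ we have $T(\sigma_\mu)=(\supp\mu)^\perp$.
\end{theorem}

\begin{proof}
$\boldsymbol{\subseteq}$\textbf{.}
Let $ab$ be semistable at height $h$, and let $E$ be the open set of geodesics crossing it.
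By Lemma~\ref{lem:heights}, $E$ misses $C_k$ for $k\ne h$.
Since $\mu$ is given by \eqref{eq:nu}, we get $\mu(E)=0$.
So $E$ misses $\supp\mu$.

$\boldsymbol{\supseteq}$\textbf{.}
Suppose $ab$ does not cross $\delta=cd$.
Put $h_\delta=1$ if $a$ or $b$ is on the upper side of $\delta$, and $h_\delta=0$ otherwise.
We claim that $ab$ is semistable for $(R_\delta,B_\delta)$ at height $h_\delta$.

If $h_\delta=1$, then neither $a$ nor $b$ is on the lower side.
We need $R_\delta=1$ at each red endpoint of $ab$, and $B_\delta=1$ on $(a,b)$.
The first holds because, by \eqref{eq:side} and \eqref{eq:step}, a red point with $R_\delta=0$ is on the lower side.
If the second failed, we would have $a<c$ with $c$ blue, or $d<b$ with $d$ blue, putting $a$ or $b$ on the lower side.
If $h_\delta=0$, neither endpoint is on the upper side, and the same argument applies to $(1-B_\delta,1-R_\delta)$ with the colors exchanged.

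For fixed $ab$, semistability is a system of homogeneous linear inequalities in $(R,B,h)$.
If $ab\in(\supp\mu)^\perp$, we integrate them over $\delta\in\supp\mu$.
So $ab$ is semistable for $(R_\mu,B_\mu)$ at height $\int h_\delta\dd\mu(\delta)$.
\end{proof}

\begin{corollary}\label{cor:main}
Let $\sigma=\sigma_\mu$ with $\mu\in\mathcal{N}$.
The following conditions are equivalent.
\begin{enumerate}
\item $\sigma$ satisfies the four point condition.
\item $\mu\in\mathcal{L}$.
\item $T(\sigma)$ is maximally $\Npi$-compatible.
\end{enumerate}
When they hold, $T(\sigma)=\supp\mu$.
Consequently, Theorem~\ref{thm:B} holds with $\Psi(\sigma_\mu)=\mu$.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:modules}, $\phi$ and $\Phi$ are bijections.
Let $S=\supp\mu$, so that $T(\sigma)=S^\perp$ by Theorem~\ref{thm:perp}.
By Lemma~\ref{lem:heights}, (1) says that $S^\perp$ is noncrossing.
By Lemma~\ref{lem:circle} this implies $S=S^\perp$, which is (2).
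In that case $T(\sigma)=S$ is a lamination, which gives (3).
Finally, (3) implies that $S^\perp$ is noncrossing.
The bijection of Theorem~\ref{thm:bijection} thus restricts to a bijection $\mathcal{L}\to\Sfpc(Q)$, and $\Psi$ is its inverse.
\end{proof}

\begin{remark}
The equivalence of (1) and (3) is \cite[Theorem 1]{IR}.
Composing our bijections for two quivers gives bijections with the properties listed in \cite[Theorem 2]{IR}.
We do not rederive the explicit tilting formula given there.
\end{remark}

\section{Comparison of Definitions}\label{sec:comparison}

\subsection{The translation}
In \cite{IR}, $R$ and $B$ are \emph{useful} functions on $\Rbar$.
These are sums of a continuous function of bounded variation and absolutely summable jumps, so they are exactly the functions of bounded variation.
Items (1), (2) and (4)--(6) of \cite[Definition 2.14]{IR} ask for our semicontinuity, continuity at sources, equality at $\pm\infty$, and constancy of $R$ on blue intervals and of $B$ on red ones.
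As in \cite[Section 3 and Definition 4.6]{IR}, an infinite sink belongs to the adjacent interval, and the function of that color may jump there.
Writing $F_\pm(s)$ for one-sided limits, we move such a pair to $X$ by setting, at each real sink $s$,
\[
R|_{[s_-,s_+)}=R_-(s),\quad R(s_+)=R(s),\quad B(s_-)=B(s),\quad B|_{(s_-,s_+]}=B_+(s).
\]

Semistability in \cite[Definition 2.19]{IR} asks for a horizontal segment that ends on the \emph{modified graph} and does not cross it.
Over a red point $x$, this graph is the vertical segment from the least one-sided limit of $R$ up to $R(x)$.
If $R\le h$ on $(a,b)$ and $x\in[a,b]$, its lower end is at most $h$.
So $(x,h)$ is on the graph exactly when $x$ is a contact, and likewise for blue $x$.
Our inequalities at uncolored points add nothing: they follow by continuity at sources, and on a gap from $R\le B$ and the conditions at $s_\pm$.
The four point condition counts the points of the segment on the modified graph.
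(In \cite[Definition 2.21]{IR}, $\Qh\times\RR$ is a misprint for that graph.)

At any point other than a real sink, one of $R$ and $B$ is continuous.
There \cite[Definition 2.14(3)]{IR} reads $R\le B$ and \cite[Definition 2.19(2)]{IR} reads $R\le h\le B$, as in our definitions.

\subsection{The two corrections}
At a real sink $s$, the definitions differ as follows.
\begin{enumerate}
\item[(i)] The printed Definition 2.14(3) asks for $R(s)\le\max(B_-(s),B_+(s))$ and $\min(R_-(s),R_+(s))\le B(s)$.
We ask for $R\le B$ at $s_\pm$, that is, $R(s)\le B_+(s)$ and $R_-(s)\le B(s)$.
\item[(ii)] When $s_-$ or $s_+$ is interior to the segment, the printed Definition 2.19(2) asks for $R(s)\le h\le B(s)$.
We ask for $R\le h\le B$ at that point of $X$.
This matters only when the other of $s_\pm$ is an endpoint.
\end{enumerate}

\begin{example}[Correction (i) is needed]
Let $0$ be the only sink, and put
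\[
R(x)=\begin{cases}1&x\le0\\-e^{-x}&x>0,\end{cases}
\qquad
B(x)=\begin{cases}1+e^x&x<0,\ x\ne-1\\1&x=-1\\0&x\ge0.\end{cases}
\]
This pair satisfies the printed Definition 2.14.
With either version of (ii), the semistable geodesics are those from $a<-1$ to $-1$, from $a\in[-1,0_-)$ to $0_-$, from $0_-$ to $0_+$, and from $0_+$ to $b>0_+$.
Each segment meets the modified graph only at its ends, so the four point condition holds.
The geodesic from $-1$ to $0_+$ crosses none of them.
It is not semistable, since its height would satisfy $1\le h\le0$.
So the semistable set is not maximal, and Theorem~\ref{thm:B} fails.
\end{example}

\begin{example}[Correction (ii) is needed]
Let $s$ be a real sink.
The geodesics with an endpoint at $s_+$ form a lamination.
Summable positive weights on a countable dense subset make it a measured lamination.
Under the printed Definition 2.19(2), a geodesic from $a<s_-$ to $s_+$ can be semistable only at height $R(s)$.
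Three such geodesics already violate the four point condition.
So this maximally compatible set is not $T(\sigma)$ for any $\sigma\in\Sfpc(Q)$, and Theorem~\ref{thm:B} fails.
\end{example}

\section*{Future Work}
The formula \eqref{eq:nu} makes sense for bounded semicontinuous pairs of unbounded variation.
Which infinite measures arise from them?
One may also ask for a rank formula on the punctured disk, as an approach to the type $\mathbb{D}$ question raised in \cite{IR}.

\end{document}
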